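\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Mn}{\mathcal{M}_n(\FF)}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ro}{\mathcal{R}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Preserving commutativity on the whole\\ matrix algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all bijections of $\Mn$ which preserve commutativity in both
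directions, for $n\ge3$ and any perfect field $\FF$. Neither additivity nor
continuity is assumed. Over an algebraically closed field such a map has the
standard form at every matrix whose Jordan blocks have size at most $n/2+1$.
This bound is sharp, and explicit twists account for all the remaining matrices.
\end{abstract}

\section{Introduction}

The study of commutativity preserving transformations of matrices begins with
Watkins, \cite{Watkins}, who described the bijective linear ones. His theorem was
carried over to operator algebras in \cite{CJR} and to prime algebras in
\cite{Bresar}, and singular linear maps were treated in \cite{ORS}.

The commutativity relation makes no reference to addition, so one may drop
linearity altogether and ask for all of its symmetries. In other words, one asks
for the automorphisms of the commuting graph, \cite{AGHM}, of the matrix algebra.
For self-adjoint operators this was done by Moln\'ar and \v{S}emrl, \cite{MS}.
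For complex $n\times n$ matrices, $n\ge3$, the basic result is due to
\v{S}emrl, \cite{Semrl}. He proved that a bijection $\Phi$ which preserves
commutativity in both directions satisfies
\begin{equation}\label{eq:standard}
\Phi(A)=T\,p_A(A^\varphi)\,T^{-1}\qquad\text{or}\qquad
\Phi(A)=T\,p_A(A^\varphi)^{\rm tr}\,T^{-1}
\end{equation}
for all $A$ whose Jordan blocks have size at most two. Here $T$ is invertible,
$\varphi$ is a field automorphism applied to the entries, and $p_A$ is a
polynomial which depends on $A$. For continuous $\Phi$ he obtained
(\ref{eq:standard}) on the whole algebra, see also \cite{Semrl2}. Descriptions of
this type were later found by Fo\v{s}ner, \cite{Fosner}, for real matrices, and
by Dolinar, Guterman, Kuzma, and Oblak, \cite{DGKO}, for fields with sufficiently
many elements.

Without continuity, formula (\ref{eq:standard}) cannot hold everywhere: it was
shown already in \cite{Semrl} that it may fail at nilpotents of maximal nilindex.
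To the best of our knowledge, the following question has remained unanswered
since then, even over $\CC$.
\medskip

{\bf Problem}. Let $\Phi$ be a bijection of the matrix algebra which preserves
commutativity in both directions. At which matrices must (\ref{eq:standard})
hold, and what can $\Phi$ do at the others?
\medskip

We answer both parts for all $n\ge3$ and all perfect fields. This covers
algebraically closed fields, fields of characteristic zero, and finite fields of
any size. There are exactly two sources of non-standard behaviour. The first one
is a Jordan block of size greater than $n/2+1$. Its $2\times2$ upper-right corner
can be perturbed, and such perturbations can be made consistently along chains of
commuting matrices. The second source, absent over algebraically closed fields,
is an irreducible elementary divisor of degree greater than $n/2$.
\medskip

In what follows, $n\ge3$, and $\Mn$ acts on the space $V=\FF^n$. We write $I$ for
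the identity, $[A,B]=AB-BA$, and $u\otimes f$ for the operator $v\mapsto f(v)u$.
The commutant of a matrix or a set of matrices $X$ is denoted by $X'$. We use
freely the theory of elementary divisors and the classical equality
$A''=\FF[A]$, valid over any field, see \cite[Chapter~III]{Jacobson}. Matrices
$A$ and $B$ are {\em twins}, written $A\sim B$, if $\FF[A]=\FF[B]$ or,
equivalently, $A'=B'$.

\begin{de}
A {\em preserver\/} is a bijection $\Phi:\Mn\to\Mn$ such that
$[A,B]=0\Longleftrightarrow[\Phi(A),\Phi(B)]=0$.
\end{de}

Preservers form a group. Each of them satisfies $\Phi(X')=\Phi(X)'$, hence
$\Phi(\FF[A])=\FF[\Phi(A)]$, and so it permutes the classes of twins.

\begin{de}
The maps $A\mapsto TA^\varphi T^{-1}$ and $A\mapsto T(A^\varphi)^{\rm tr}T^{-1}$,
with $T$ invertible and $\varphi$ an automorphism of $\FF$, are called
{\em standard}. A bijection $\Lambda$ of $\Mn$ is {\em locally polynomial\/} if
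$\Lambda(A)\sim A$ for all $A$.
\end{de}

\begin{de}
A matrix is {\em long\/} if it has an elementary divisor $(x-\lambda)^a$ with
$\lambda\in\FF$ and $2a\ge n+3$. It is {\em wide\/} if it has an irreducible
elementary divisor of degree greater than $n/2$. All other matrices are
{\em ordinary}.
\end{de}

Standard and locally polynomial maps are clearly preservers. No matrix is both
long and wide. Twins are of the same kind, since the kind of $A$ is determined by
the indecomposable summands of $V$ as a module over the algebra $\FF[A]$.
\medskip

Section~\ref{S2} shows that every preserver has the standard form on ordinary
matrices. In Section~\ref{S3} we construct the non-standard preservers and prove
the classification, Theorem~\ref{thm:main}. Section~\ref{S4} illustrates the
results and explains why their hypotheses are needed.

\section{\label{S2}Ordinary matrices}

The aim of this section is the following result.

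\begin{theorem}\label{thm:ordinary}
Let $\FF$ be a perfect field, $n\ge3$, and let $\Phi$ be a preserver of $\Mn$.
Then there is a unique standard map $\Sigma_\Phi$ such that
$\Phi(A)\sim\Sigma_\Phi(A)$ for every ordinary matrix $A$.
\end{theorem}

\begin{remark}
Over an algebraically closed field, the ordinary matrices are those whose Jordan
blocks have size at most $n/2+1$. The first part of the proof, which deals with
matrices of rank one, follows the general plan of \cite{Semrl,DGKO}. We give it
in full, since we need it without restrictions on the field.
\end{remark}

\subsection{The proof of Theorem~\ref{thm:ordinary}}

Let $\Ro$ be the set of matrices $\lambda I+R$ with $R$ of rank one. These are
exactly the matrices with $n-1$ nonconstant invariant factors. For infinite
fields, the next proof adapts a characterization of $\Ro$ which Dolinar, Kuzma,
and Oblak, \cite{DKO}, found for algebraically closed fields.

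\begin{lemma}\label{lem:rank1}
Every preserver maps $\Ro$ onto itself.
\end{lemma}
\begin{proof}
Scalar matrices form the center, so they are preserved. Let $\FF$ be finite. By
the formula of Frobenius, $\dim A'=\sum_j m_j^2$, where $m_j$ is the number of
invariant factors of $A$ of degree at least $j\ge1$. Since $\sum m_j=n$, the set
$\Ro$ consists of the nonscalar matrices for which the cardinality of $A'$ is
largest. Hence it is preserved.

Let $\FF$ be infinite. It is enough to show that a nonscalar $A$ lies in $\Ro$ if
and only if $\{A,B\}'\ne\FF I$ for every $B$ with a noncommutative commutant.

Suppose $A=\lambda I+u\otimes f$ and $B'$ is noncommutative. Then $B$ is not
cyclic, so two of its elementary divisors are powers of the same irreducible
polynomial $p$. Thus $\Ker p(B)$ and $V/p(B)V$ have dimension at least two over
the field $K=\FF[x]/(p)$. Choose a nonzero $K$-linear functional $h$ on $V/p(B)V$
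which kills the class of $u$. Choose also a nonzero $w\in\Ker p(B)$ with
$f(Kw)=0$; this imposes only $\deg p$ linear conditions over $\FF$. The nonzero
operator $X:v\mapsto h(v)w$ commutes with $B$, and $Xu=0$, $fX=0$. So $X$ is a
nonscalar element of $\{A,B\}'$.

Suppose now that $A\notin\Ro$ is nonscalar. Then the $\FF[A]$-module $V$ is
generated by $n-2$ vectors. There is a basis $v_1,\dots,v_n$ such that
$v_3,\dots,v_n$ generate this module and all off-diagonal entries of $A$ are
nonzero. Indeed, these are finitely many nonempty Zariski open conditions on a
basis. In this basis put $B=\diag(0,0,b_3,\dots,b_n)$ with distinct nonzero
$b_i$. Its commutant is noncommutative. Any $X\in\{A,B\}'$ has the form
$X_0\oplus\diag(x_3,\dots,x_n)$, and the entries $(i,j)$, $i,j\ge3$, of $AX=XA$
give $x_3=\dots=x_n$. Now $X-x_3I$ commutes with $A$ and kills $v_3,\dots,v_n$,
so it is zero.
\end{proof}

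Call a preserver {\em normalized\/} if it maps each matrix of rank one to a twin
of that matrix.

\begin{lemma}\label{lem:normalize}
For every preserver $\Phi$ there is a unique standard map $\Sigma_\Phi$ such that
$\Sigma_\Phi^{-1}\Phi$ is normalized.
\end{lemma}
\begin{proof}
The classes of twins in $\Ro$ correspond to the pairs $([u],[f])$ in
$\mathbb P(V)\times\mathbb P(V^*)$. By Lemma~\ref{lem:rank1}, $\Phi$ permutes
them. Two matrices $R=u\otimes f$ and $S=v\otimes g$ from distinct classes
commute if and only if $f(v)=0=g(u)$. Call these classes {\em adjacent\/} if
$[u]=[v]$ or $[f]=[g]$.
\medskip

{\bf Step 1}. {\em The maps $\Phi$ and $\Phi^{-1}$ preserve adjacency.}

Consider the following condition, which is invariant under preservers:
\begin{equation}\label{eq:adj}
\{R,S\}''\subseteq\Ro\cup\FF I.
\end{equation}
Let $[u]=[v]$, and choose $w\ne0$ with $f(w)=g(w)=0$. Any $X\in\{R,S\}''$
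commutes with all $w\otimes h$ such that $h(u)=0$. Hence $Xw=\lambda w$ for some
$\lambda$, and $hX=\lambda h$ for all these $h$. So
$\im(X-\lambda I)\subseteq\FF u$, and (\ref{eq:adj}) holds. The case $[f]=[g]$ is
dual.

Conversely, let (\ref{eq:adj}) hold for nonadjacent classes. For $c\ne0$ the
matrix $R+cS$ has rank two, has the image $U=\FF u+\FF v$, and lies in $\Ro$.
This forces $n=3$, and $R+cS$ acts on $U$ as a nonzero scalar. If $|\FF|>2$, two
values of $c$ show that $R|_U$ and $S|_U$ are scalar. Having rank at most one,
both are zero, a contradiction. If $|\FF|=2$, then $(R+S)|_U$ is the identity, so
$R$ and $S$ are commuting idempotents. But in $\mathcal M_3(\FF_2)$ an idempotent
of rank one commutes with nine other classes in $\Ro$, and a nilpotent of rank
one with eight. So the pairs of commuting idempotent classes, which are never
adjacent, are preserved as well. The claim follows.
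\medskip

{\bf Step 2}. The maximal sets of pairwise adjacent classes are
$\{[u]\}\times\mathbb P(V^*)$ and $\mathbb P(V)\times\{[f]\}$. Two distinct such
sets are of the same type exactly when they are disjoint. After composing with
the transposition if necessary, $\Phi$ therefore acts on the classes as
$\gamma\times\delta$, where $\gamma$ and $\delta$ are permutations of
$\mathbb P(V)$ and $\mathbb P(V^*)$.

Let $f(v)=0$. Choose $u\notin\FF v$ and $g\ne0$ with $g(u)=0$. Then $u\otimes f$
commutes with $v\otimes g$, so $\delta[f]$ vanishes on $\gamma[v]$. The same
applies to $\Phi^{-1}$. Hence $\gamma$ maps the hyperplane of $[f]$ onto the
hyperplane of $\delta[f]$, and so it maps lines onto lines. By the fundamental
theorem of projective geometry, \cite[Chapter~II]{Artin}, it is induced by a
semilinear bijection $v\mapsto Tv^\varphi$. Since $\gamma$ determines $\delta$,
the map $A\mapsto TA^\varphi T^{-1}$ agrees with $\Phi$ on the classes.

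Finally, a normalized standard map cannot involve the transposition, and its
semilinear bijection fixes every point of $\mathbb P(V)$. So it is the identity,
which gives uniqueness.
\end{proof}

Call a matrix $A$ {\em rigid\/} if $\Phi(A)\sim A$ for every normalized preserver
$\Phi$. We have to prove that all ordinary matrices are rigid.

\begin{lemma}\label{lem:generate}
Let $\mathcal A$ be the unital algebra generated by the rigid matrices which
commute with $A$.
\begin{itemize}
\item[\rm(i)] If $\mathcal A=A'$, then $A$ is rigid. In particular, all
idempotents are rigid.
\item[\rm(ii)] Let $V=\bigoplus V_i$ be a decomposition into cyclic
$\FF[A]$-modules, with the projections $E_i$. Then
$E_iA'E_j\subseteq\mathcal A$ for $i\ne j$. If $AE_i\in\mathcal A$ for all $i$,
then $A$ is rigid.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The algebra $\FF[A]=\mathcal A'$ is an intersection of commutants of rigid
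matrices. A normalized $\Phi$ maps each of these commutants onto itself, so
$\FF[\Phi(A)]=\Phi(\FF[A])=\FF[A]$. The commutant of an idempotent is spanned by
matrices of rank one.

(ii) For $X\in A'$ and $i\ne j$, both $E_i$ and $E_i+E_iXE_j$ are idempotents in
$A'$, so they lie in $\mathcal A$. Since $V_i$ is cyclic,
$E_iA'E_i=\FF[A]E_i$. Now apply (i).
\end{proof}

\begin{lemma}\label{lem:half}
If all elementary divisors of $A$ have degree at most $n/2$, then $A$ is rigid.
\end{lemma}
\begin{proof}
Let $C$ be a cyclic matrix of size at most $n/2$. In an arbitrary basis put
$B=C\oplus C\oplus0$, and regard the zero block, which may be absent, as a sum of
blocks of size one. Each of $BE_1$ and $BE_2$ is a product of two off-diagonal
blocks from $B'$, one equal to $C$ and the other to the identity. So $B$ is rigid
by Lemma~\ref{lem:generate}(ii). The matrix $C\oplus0\oplus0=BE_1$ is a product
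of two rigid matrices which commute with it. So it is rigid by the same lemma.

Now decompose $V$ according to the elementary divisors of $A$. We have just shown
that every $AE_i$ is rigid, and Lemma~\ref{lem:generate}(ii) applies once more.
\end{proof}

Let $J_a$ denote the upper-triangular nilpotent Jordan block of size $a$.

\begin{lemma}\label{lem:border}
If $2a\le n+2$, then every matrix $N$ similar to $J_a\oplus0$ is rigid.
\end{lemma}
\begin{proof}
For $a\le2$ the rank of $N$ is at most one. Let $a\ge3$, and take a basis
$e_1,\dots,e_a,f_1,\dots,f_{n-a}$ in which $N=J_a\oplus0$. Since $n-a\ge a-2$, we
can define an operator $Z$ by
$$e_a\mapsto f_{a-2}\mapsto\dots\mapsto f_1\mapsto-e_1,$$
and by zero on the other basis vectors. Then $NZ=ZN=0$ and $Z^{a-1}=-N^{a-1}$. So
$B=N+Z$ commutes with $N$, and $B^{a-1}=0$. As $a-1\le n/2$, the matrix $B$ is
rigid by Lemma~\ref{lem:half}. With $E=I_a\oplus0$ we have $N=EBE$, so $N$ is
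rigid by Lemma~\ref{lem:generate}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordinary}]
Let $A$ be ordinary, and decompose $V$ according to its elementary divisors. By
Lemmas~\ref{lem:normalize} and~\ref{lem:generate}(ii), it suffices to write each
$AE_i$ as a linear combination of rigid matrices from $A'$. Let $p^k$ be the
corresponding elementary divisor, with $p$ irreducible.

If $\deg p^k\le n/2$, then $AE_i$ is rigid by Lemma~\ref{lem:half}. If
$p=x-\lambda$, then $2k\le n+2$, and $AE_i=\lambda E_i+N$ with $N$ as in
Lemma~\ref{lem:border}. In the remaining case $\deg p\ge2$, and $k\ge2$ because
$A$ is not wide. So both $\deg p$ and $k$ are at most $n/2$. Since $\FF$ is
perfect, $AE_i$ is the sum of its semisimple and nilpotent parts, which are
polynomials in $AE_i$. Their elementary divisors have degrees at most $\deg p$
and $k$, respectively. Both parts are rigid by Lemma~\ref{lem:half}.
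\end{proof}

\section{\label{S3}Long and wide matrices}

Let $A$ be long, with the elementary divisor $(x-\lambda)^a$, $2a\ge n+3$. Put
$b=n-a$, so that $b\le a-3$. Choose an $A$-invariant decomposition $V=U\oplus W$
and a basis $e_1,\dots,e_a$ of $U$ in which $A|_U=\lambda I+J_a$, and let
$N=J_a\oplus0$. Matrix units $E_{ij}$ will refer to this basis, completed by a
basis of $W$.

If $E_\lambda(A)\in\FF[A]$ is the projection onto the primary component of
$\lambda$, then $N^k=(A-\lambda I)^kE_\lambda(A)$ for $k>b$. Hence the subspaces
$$P=\im N^{a-2}=\langle e_1,e_2\rangle,\qquad
Q=\Ker N^{a-2}=\langle e_1,\dots,e_{a-2}\rangle\oplus W$$
depend only on $A$. We call $(a,P,Q)$ the {\em frame\/} of $A$, and
$$\DD=\{D\in\Mn;\ \im D\subseteq P,\ Q\subseteq\Ker D\}
=\langle E_{1,a-1},E_{1a},E_{2,a-1},E_{2a}\rangle$$
its {\em corner space}.

\begin{de}
Two long matrices belong to the same {\em family\/} if they can be joined by a
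finite sequence of long matrices in which consecutive terms commute.
\end{de}

Fix a base point $A_\KK$ in a family $\KK$. We will see in
Lemma~\ref{lem:neighbours} that all members of $\KK$ have the same frame, and
that for every $A\in\KK$ there is a unique nonzero scalar $\alpha(A)$ such that
$A-\alpha(A)A_\KK$ is scalar on $P$.

Call $D\in\DD$ {\em admissible\/} if $A_\KK+D$ is long and has the same frame as
$A_\KK$. In terms of the entries $d_{ij}$ of $D$, in a basis chosen for $A_\KK$,
this is no restriction for $a\ge5$. For $a=4$ it means $d_{23}\ne-1$, and for
$a=3$ it means $d_{22}=0$ and $d_{12},d_{23}\ne-1$. We denote the family of
$A_\KK+D$ by $\KK^D$.

\begin{de}\label{def:twist}
In every family $\KK$ choose a base point and an admissible $D_\KK$, in such a
way that $\KK\mapsto\KK^{D_\KK}$ is a permutation of the families. The map
$$\Psi(A)=\begin{cases}A+\alpha(A)D_\KK,&A\in\KK,\\
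A,&A\text{ is not long},\end{cases}$$
is called a {\em Jordan twist}.
\end{de}

A wide matrix can be written in exactly one way as $\kappa\oplus C$ on
$V=U\oplus W$, where $\dim U>n/2$ and $\kappa\in\End U$ is {\em irreducible},
that is, has an irreducible characteristic polynomial. We call $K=\FF[\kappa]$
the {\em field\/} of this matrix. Let $K^\circ$ be the union of the proper
subfields of $K$ which contain $\FF$.

\begin{de}\label{def:exchange}
For every decomposition $V=U\oplus W$ with $\dim U>n/2$, choose a permutation
$\pi$ of the irreducible operators on $U$ such that
$$\FF[\kappa_1]=\FF[\kappa_2]\Longleftrightarrow
\FF[\pi\kappa_1]=\FF[\pi\kappa_2],\qquad\text{and}\qquad
\FF[\pi\kappa]^\circ=\FF[\kappa]^\circ.$$
The map $\Xi$ which sends each wide matrix $\kappa\oplus C$ to
$\pi\kappa\oplus C$, and fixes all other matrices, is called a
{\em field exchange}.
\end{de}

We can now state the classification.

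\begin{theorem}\label{thm:main}
Let $\FF$ be a perfect field and $n\ge3$. A map $\Phi:\Mn\to\Mn$ is a bijection
which preserves commutativity in both directions if and only if
$$\Phi=\Sigma\circ\Psi\circ\Xi\circ\Lambda,$$
where $\Sigma$ is standard, $\Psi$ is a Jordan twist, $\Xi$ is a field exchange,
and $\Lambda$ is locally polynomial.
\end{theorem}

\begin{remark}
There are no wide matrices if $\FF$ is algebraically closed, or if $\FF=\RR$ and
$n\ge4$. In these cases $\Phi=\Sigma\circ\Psi\circ\Lambda$.
\end{remark}

The first corollary gives the exact range of validity of the standard form.

\begin{corollary}\label{cor:sharp}
Let $\FF$ be perfect, $n\ge3$, and $(|\FF|,n)\ne(2,3)$. A matrix $A$ satisfies
$\Phi(A)\sim\Sigma_\Phi(A)$ for all preservers $\Phi$ if and only if either $A$
is ordinary, or $A$ is wide and its field $K$ is generated by $K^\circ$.

In particular, over an algebraically closed field this happens if and only if all
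Jordan blocks of $A$ have size at most $n/2+1$.
\end{corollary}

In characteristic zero the families can be described by equations. A
{\em parameter\/} of a long matrix $A$ is a nilpotent $t\in\FF[A]$ with
$t^{a-1}\ne0$.

\begin{corollary}\label{cor:families}
Let $\FF$ have characteristic zero, and let $A$ and $B$ be long matrices with the
same value of $a$. They lie in the same family if and only if they have
parameters $t$ and $s$ such that
\begin{equation}\label{eq:related}
t^k=s^k\qquad\text{for all }k>n-a.
\end{equation}
Moreover, if $n-a\ge2$, then $\KK^D=\KK$ for all $D\in\DD$. So on these families
the matrices $D_\KK$ in Definition~\ref{def:twist} are arbitrary and independent
of each other.
\end{corollary}

\subsection{The proof of Theorem~\ref{thm:main}}

The proof rests on a description of the commutant of a long matrix. Its estimate
for the powers of $B$ is akin to Oblak's bound, \cite{Oblak}, on the nilindex of
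a matrix which commutes with a given nilpotent.

\begin{lemma}\label{lem:neighbours}
Let $A$ be long, and let $B\in A'$. There are unique scalars $\beta_0,\beta_1$
such that $B=\beta_0I+\beta_1(A-\lambda I)$ on $P$. Moreover,
\begin{itemize}
\item[\rm(i)] $[B,D]=\beta_1[A,D]$ for all $D\in\DD$;
\item[\rm(ii)] if $\beta_1\ne0$, then $B$ is long and has the same frame as $A$;
\item[\rm(iii)] if $\beta_1=0$, then $B$ is ordinary.
\end{itemize}
\end{lemma}
\begin{proof}
{\bf Step 1}. Write $B$ in blocks with respect to $V=U\oplus W$. The block
$B_{UU}$ commutes with $J_a$, so it equals $\beta_0I+r(J_a)$ for a polynomial
$r=\beta_1x+\beta_2x^2+\cdots$. The blocks $B_{WU}:U\to W$ and $B_{UW}:W\to U$
are homomorphisms of $\FF[A]$-modules of rank at most $b$. The only submodules of
$U$ are $\langle e_1,\dots,e_i\rangle$. Hence $B_{WU}$ kills $P$, and
$\im B_{UW}\subseteq\langle e_1,\dots,e_b\rangle\subseteq Q$.

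It follows that $B-\beta_0I-\beta_1N$ kills $P$ and maps $V$ into $Q$. So its
products with any $D\in\DD$, in either order, vanish. The same is true of
$A-\lambda I-N$. This proves the first assertion and (i).
\medskip

{\bf Step 2}. The space $V$ is the direct sum of the intersections of the primary
components of $A$ with those of $B$. One of these summands, $V_0$, carries the
elementary divisor $(x-\lambda)^a$ of $A$. The others have total dimension at
most $b$. Since $\beta_0,\beta_1$ and the frame do not depend on the choice of
$U$ and $W$, we may assume that $V_0=U\oplus W_0$ and that $W$ is the sum of
$W_0$ and the other summands.

As $P\subseteq V_0$, the restrictions $A_0$ and $B_0$ of $A-\lambda I$ and
$B-\beta_0I$ to $V_0$ are commuting nilpotents. Thus $Z=B_0-r(A_0)$ is nilpotent,
commutes with $A_0$, and $Z_{UU}=0$. We claim that, for $i\ge0$ and $j\ge1$,
\begin{equation}\label{eq:mixed}
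A_0^iZ^j=0\ \text{ if }i+j\ge b+2,\qquad
A_0^iZ^j\in\FF A_0^{a-1}\ \text{ if }i+j=b+1.
\end{equation}
If $W_0=0$, then $Z=0$. Otherwise let $Z_{UW}$, $Z_{WU}$, $Z_{WW}$ be the blocks
of $Z$ with respect to $U\oplus W_0$, and consider the following operators on
$W_0$:
$$C=A_0|_{W_0},\qquad Y=Z_{WW},\qquad G=Z_{WU}Z_{UW}.$$
Both $Y$ and $G$ commute with $C$. As in Step~1,
$\im Z_{UW}\subseteq\langle e_1,\dots,e_b\rangle\subseteq A_0^2U$. Hence
$G\,C^lW_0\subseteq C^{l+2}W_0$ for all $l\ge0$. The block $(Z^j)_{WW}$ equals
$Y^j$ plus words in $Y$ and $G$ which contain $G$. Since $Z$ is nilpotent, $Y$ is
nilpotent on every quotient $C^lW_0/C^{l+1}W_0$.

We can therefore refine the chain $C^lW_0$ to a complete flag of $W_0$ which $C$
and $Y$ lower by at least one step. Then $G$ lowers it by at least two steps.
Give $C$, $Y$, $G$ the weights $1$, $1$, $2$. As $\dim W_0\le b$, every word of
weight at least $b$ is zero, and every word of weight $b-1$ maps $W_0$ into the
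one-dimensional member of the flag.

Because $Z_{UU}=0$, the matrix $A_0^iZ^j$ has the form
$$\begin{pmatrix}Z_{UW}\,\omega_{i+j-2}\,Z_{WU}&Z_{UW}\,\omega_{i+j-1}\\
\omega_{i+j-1}\,Z_{WU}&\omega_{i+j}\end{pmatrix},$$
where $\omega_m$ stands for a sum, possibly empty, of words of weight $m$. For
$i+j\ge b+2$ all four blocks vanish. For $i+j=b+1$ only the upper-left one can
survive. It has rank at most one and commutes with $J_a$, so it is a multiple of
$J_a^{a-1}$. This proves (\ref{eq:mixed}).
\medskip

{\bf Step 3}. Let $S=(B-\beta_0I)E_{\beta_0}(B)$. It equals $r(A_0)+Z$ on $V_0$,
and its $(b+1)$-st power is zero on the other summands. By (\ref{eq:mixed}) and
the binomial formula,
\begin{equation}\label{eq:powers}
S^k=r(N)^k\ \text{ for }k\ge b+2,\qquad S^{b+1}\in r(N)^{b+1}+\FF N^{a-1}.
\end{equation}
Let $\beta_1\ne0$. Since $a-2\ge b+1$, we get $S^a=0\ne S^{a-1}$ and
$S^{a-2}\in\beta_1^{a-2}N^{a-2}+\FF N^{a-1}$. So $S^{a-2}$ has the image $P$ and
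the kernel $Q$, which proves (ii).

Let $\beta_1=0$. Then $S^k=0$ for $k=\max\{b+2,\lceil a/2\rceil\}$, and
$2k\le n+1$. The remaining primary components of $B$ have total dimension at most
$b<n/2$. So $B$ is ordinary.
\end{proof}

By induction along a sequence of commuting matrices, the frame is constant on a
family $\KK$, the scalars $\alpha(A)\ne0$ are well defined, and
\begin{equation}\label{eq:alpha}
[A,D]=\alpha(A)\,[A_\KK,D]\qquad(A\in\KK,\ D\in\DD).
\end{equation}

\begin{lemma}\label{lem:twins}
Suppose that two long matrices commute with the same ordinary matrices, and that
both commute with some long matrix $L$. Then they are twins.
\end{lemma}
\begin{proof}
Let $A$ be either of the two. By Lemma~\ref{lem:neighbours}, the ordinary
matrices in $A'$ form the hyperplane $\beta_1=0$, which does not contain $L$. So
$A'$ is spanned by this hyperplane and $L$.
\end{proof}

\begin{lemma}\label{lem:twist}
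Let $D$ be admissible for a family $\KK$, and let $\psi(A)=A+\alpha(A)D$. Then
$\psi$ is a bijection of $\KK$ onto $\KK^D$. For $A,B\in\KK$ we have
$[\psi(A),\psi(B)]=[A,B]$, and $\psi(A)$ commutes with the same ordinary matrices
as $A$.
\end{lemma}
\begin{proof}
By (\ref{eq:alpha}),
$$[\psi(A),\psi(B)]=[A,B]+\alpha(B)[A,D]-\alpha(A)[B,D]=[A,B].$$
On $P$ the matrix $\psi(A)$ differs from $\alpha(A)(A_\KK+D)$ by a scalar, so it
is not scalar there. Start from $A_\KK+D$ and apply
Lemma~\ref{lem:neighbours}(ii) along a sequence of commuting matrices. It shows
that every $\psi(A)$ is long, has the same frame, and lies in $\KK^D$.

Take $A_\KK+D$ as the base point of $\KK^D$. Then $\alpha(\psi(A))=\alpha(A)$,
and $-D$ is admissible for $\KK^D$. The same argument applies to $-D$, and the
resulting map $\KK^D\to\KK$ is inverse to $\psi$. Lastly, an ordinary matrix
which commutes with $A$ or with $\psi(A)$ commutes with $D$, by
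Lemma~\ref{lem:neighbours}.
\end{proof}

\begin{lemma}\label{lem:sufficient}
Jordan twists and field exchanges are normalized preservers.
\end{lemma}
\begin{proof}
Both fix the ordinary matrices, among them those of rank one. By
Lemma~\ref{lem:neighbours}, a long matrix commutes only with ordinary matrices
and with members of its own family. So the claim for twists follows from
Lemma~\ref{lem:twist}.

Let $A=\kappa\oplus C$ be wide, with the field $K$. The characteristic
polynomials of $\kappa$ and $C$ are coprime, so
\begin{equation}\label{eq:wide}
A'=K\oplus C',\qquad\FF[A]=K\oplus\FF[C].
\end{equation}
Consider $c\oplus C_1\in A'$. If $c\in K^\circ$, then all its elementary divisors
have degree at most $n/2$, so it is ordinary. Otherwise it is wide, with the same
$U$, $W$, and $K$. By Definition~\ref{def:exchange}, a field exchange $\Xi$ is a
bijection which maps $A'$ onto $\FF[\pi\kappa]\oplus C'=\Xi(A)'$. This settles
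all pairs which contain a wide matrix, and the other pairs are fixed.
\end{proof}

In the next two lemmas $\Phi$ is a normalized preserver. By
Theorem~\ref{thm:ordinary} it fixes each class of ordinary twins, and hence maps
the set of ordinary matrices onto itself. It also follows that
\begin{equation}\label{eq:same}
B\in A'\Longleftrightarrow B\in\Phi(A)',\qquad
B\in\FF[A]\Longleftrightarrow B\in\FF[\Phi(A)]
\end{equation}
for every matrix $A$ and every ordinary matrix $B$.

\begin{lemma}\label{lem:long}
There is a Jordan twist $\Psi$ such that $\Phi(A)\sim\Psi(A)$ for all long $A$.
\end{lemma}
\begin{proof}
Let $A$ be long, and put $X=\Phi(A)$.
\medskip

{\bf Step 1}. {\em We have $X\in\FF[A]+\DD$.}

Let $E$ be the projection onto $U$ along $W$. The matrices $E$, $N^2$, $N^3$ are
ordinary elements of $A'$, so they commute with $X$ by (\ref{eq:same}). In
particular, $X=X_U\oplus X_W$. Choose a polynomial $g$ with $Xe_a=g(N)e_a$, and
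put $D=(X-g(N))E$. This matrix commutes with $N^k$ for all $k\ge2$ and kills
$e_a$ and $W$. So it kills $e_1,\dots,e_{a-2}$ as well. Furthermore,
$De_{a-1}\in U$ and $N^2De_{a-1}=DN^3e_a=0$. Thus
$$D=d_1E_{1,a-1}+d_2E_{2,a-1}\in\DD.$$
The matrix $X-D=g(J_a)\oplus X_W$ commutes with $N$. It also commutes with all
ordinary elements of $A'$, because $X$ and $D$ do. These elements and $N$ span
$A'$. Hence $X-D\in A''=\FF[A]$.
\medskip

{\bf Step 2}. {\em The matrix $X$ is long, it has the same frame as $A$, and
$\gamma:=g'(0)$ is nonzero.}

The block $X_U=g(J_a)+D|_U$ is upper-triangular, and $\dim W<n/2$. So $X$ is not
wide. It is not ordinary either. Hence it is long, and its large Jordan block
belongs to $X_U$.

If $a\le4$, then $(n+3)/2>a-1$, so this block has size $a$. If $a\ge5$, then
$X_U-g(0)I$ is strictly upper-triangular with all superdiagonal entries equal to
$\gamma$. Here $\gamma=0$ would make its $\lceil a/2\rceil$-th power zero, and
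$X$ would not be long. In all cases $X_U$ is therefore an upper-triangular matrix
with a single Jordan block. So its diagonal is constant and its superdiagonal has
no zeros, which gives the same frame as that of $A$. The last superdiagonal entry
is $\gamma$.
\medskip

{\bf Step 3}. Apply the above to the base point $A=A_\KK$ of a family, and put
$D_\KK=\gamma^{-1}D$. For $X-D\in A'$ we have $\beta_1=\gamma$. So
Lemma~\ref{lem:neighbours}(i) gives
$$[X,A+D_\KK]=[X-D,D_\KK]+[D,A]=\gamma[A,D_\KK]+[D,A]=0.$$
On $P$ the matrices $X$ and $\gamma(A+D_\KK)$ differ by a scalar. By
Lemma~\ref{lem:neighbours}(ii), applied to $X$, the matrix $D_\KK$ is admissible.
Let $\psi$ be the corresponding map from Lemma~\ref{lem:twist}.

For every $B\in\KK$, the matrices $\Phi(B)$ and $\psi(B)$ are long and commute
with the same ordinary matrices as $B$. For $B=A_\KK$ both commute with $X$, so
they are twins by Lemma~\ref{lem:twins}. Suppose that $\Phi(B)\sim\psi(B)$ and
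that $B_1\in\KK$ commutes with $B$. Then $\Phi(B_1)$ and $\psi(B_1)$ both commute
with $\psi(B)$, so they are twins as well. Consequently $\Phi(B)\sim\psi(B)$ on
all of $\KK$.

By Step~2, both $\Phi$ and $\Phi^{-1}$ map long matrices to long matrices. Hence
$\Phi$ permutes the families. As $\Phi(\KK)=\KK^{D_\KK}$, the matrices $D_\KK$
define a Jordan twist.
\end{proof}

\begin{lemma}\label{lem:wide}
There is a field exchange $\Xi$ such that $\Phi(A)\sim\Xi(A)$ for all wide $A$.
\end{lemma}
\begin{proof}
The map $\Phi$ permutes the ordinary matrices and the long matrices, hence also
the wide ones. Let $A=\kappa\oplus C$ on $U\oplus W$ and
$\Phi(A)=\tilde\kappa\oplus\tilde C$ on $\tilde U\oplus\tilde W$. Denote their
fields by $K$, $\tilde K$, and the projections onto the first summands by $E$,
$\tilde E$.

Idempotents are ordinary, so $\tilde E\in\FF[A]$ by (\ref{eq:same}). Its rank
exceeds $n/2$, so (\ref{eq:wide}) shows that $\tilde EE=E\tilde E=E$. By symmetry
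this product also equals $\tilde E$. Hence $\tilde U=U$ and $\tilde W=W$.
Comparing the ordinary elements of $\FF[A]$ and $\FF[\Phi(A)]$ we now obtain
$$K^\circ=\tilde K^\circ,\qquad\FF[C]=\FF[\tilde C].$$

The matrix $A$ commutes with $\kappa_1\oplus0$ for every generator $\kappa_1$ of
$K$, and commuting irreducible operators generate the same field. So, for fixed
$U$ and $W$, the field $\tilde K$ depends only on $K$. The map
$K\mapsto\tilde K$ is bijective, as is seen by using $\Phi^{-1}$.

The sets of generators $K\setminus K^\circ$ and $\tilde K\setminus\tilde K^\circ$
have the same cardinality. This is clear for finite $\FF$, and for infinite $\FF$
both have cardinality $|\FF|$. Choose a bijection between them for every $K$.
Together these bijections form a permutation $\pi$ as in
Definition~\ref{def:exchange}, and $\Phi(A)\sim\pi\kappa\oplus C$ by
(\ref{eq:wide}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
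Every map of the stated form is a preserver by Lemma~\ref{lem:sufficient}.
Conversely, let $\Phi$ be a preserver and $\Sigma=\Sigma_\Phi$. By
Theorem~\ref{thm:ordinary} and Lemmas~\ref{lem:long} and~\ref{lem:wide}, there
are $\Psi$ and $\Xi$ such that $\Sigma^{-1}\Phi(A)\sim\Psi\Xi(A)$ for all $A$.
Preservers respect the relation $\sim$, so the bijection
$\Lambda=(\Sigma\Psi\Xi)^{-1}\Phi$ is locally polynomial.
\end{proof}

\subsection{Proof of Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
We have to determine the rigid matrices. Ordinary matrices are rigid by
Theorem~\ref{thm:ordinary}.

Let $A$ be long. Take it as the base point of its family $\KK$, and put
$D=cE_{1,a-1}$, where $c\ne0$, and also $c\ne-1$ if $a=3$. Such a $c$ exists,
since $a=3$ forces $n=3$. Then $D$ is admissible. If $\KK^D=\KK$, twist $\KK$ by
$D$. Otherwise twist $\KK$ by $D$ and $\KK^D$, with the base point $A+D$, by
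$-D$. Use the zero matrix on all other families. The resulting Jordan twist sends
$A$ to $A+D$, and $[A,A+D]=-cE_{1a}\ne0$. So $A$ is not rigid, and its image is
not even a polynomial in $A$.

Let $A$ be wide, with the field $K$. If $K^\circ$ generates $K$, then no field
exchange can move $K$, and $A$ is rigid by Lemma~\ref{lem:wide}. Otherwise
$K_0=K^\circ$ is a subfield of $K$, of some index $m\ge2$. Regard $U$ as an
$m$-dimensional space over $K_0$ and fix a nonzero $u\in U$. Consider the group
of operators $I+u\otimes f$, where $f$ is a $K_0$-linear functional with
$f(u)=0$. It has $|K_0|^{m-1}$ elements. Only its identity commutes with $K$,
since the field $K$ is its own commutant in $\End U$.

If this group normalized $K$, it would embed into the group of automorphisms of
$K$ over $K_0$. Then $|K_0|^{m-1}\le m$, so $|K_0|=m=2$, which is the excluded
case $|\FF|=2$, $n=3$. Hence $\tilde K=gKg^{-1}\ne K$ for some $K_0$-linear $g$,
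and $\tilde K^\circ=K_0$. A field exchange which swaps $K$ and $\tilde K$ shows
that $A$ is not rigid.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:families}]
{\bf Step 1}. {\em Members of one family satisfy (\ref{eq:related}).}

If $s$ and $s_1$ are parameters of the same matrix, then $s_1=q(s)$ on $U$ for a
polynomial $q$ with $q(0)=0\ne q'(0)$. So $s_1^k=q(s)^k$ for $k>b$. If also
(\ref{eq:related}) holds, then $q(t)^k=s_1^k$ for $k>b$. Hence the existence of
parameters with (\ref{eq:related}) is an equivalence relation.

To verify this relation it suffices to find parameters such that
\begin{equation}\label{eq:almost}
s^k=t^k\ \text{ for }k\ge b+2,\qquad s^{b+1}=t^{b+1}+ct^{a-1}
\end{equation}
with some $c\in\FF$. Indeed, $t^a=0$ and $a\ge b+3$, so the parameter
$t+\frac{c}{b+1}\,t^{a-b-1}$ then has the same $k$-th power as $s$ for all $k>b$.
For commuting long $A$ and $B$, formula (\ref{eq:powers}) gives (\ref{eq:almost})
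with $s=S$ and $t=r\bigl((A-\lambda I)E_\lambda(A)\bigr)$.
\medskip

{\bf Step 2}. {\em Reduction of the converse.}

Assume (\ref{eq:related}). The matrix $t|_U\oplus0$ is long, commutes with $A$,
and has the same $k$-th power as $t$ for $k>b$. The same can be done for $B$. So
we may assume that $A=N=J_a\oplus0$ and $B=gNg^{-1}$, where $g$ commutes with
$N^k$ for all $k>b$. If $b=0$, then $A=B$. Let $b\ge1$.

The invertible matrices $h$ for which $hNh^{-1}$ lies in the family of $N$ form a
group $H$. It contains the invertible elements of $N'$, in particular
$I\oplus\GL(W)$. We must show that $g\in H$.

The operator $g$ commutes with $N$ on the cyclic module $\im N^{b+1}$, so it acts
there as an invertible polynomial in $N$. After dividing $g$ by this polynomial
we have $(g-I)N^{b+1}=0=N^{b+1}(g-I)$. In other words, the nonzero entries of
$g-I$ lie in the rows and columns
$$\mathcal I=\{1,\dots,b+1\}\cup\{a+1,\dots,n\},\qquad
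\mathcal J=\{a-b,\dots,n\},$$
respectively. By Gaussian elimination, such a $g$ is a product of elements of
$I\oplus\GL(W)$ and of transvections $I+cE_{ij}$ with $i\in\mathcal I$,
$j\in\mathcal J$, $i\ne j$.

For $i,j\le a$ such a transvection is the group commutator of $I+cE_{in}$ and
$I+E_{nj}$. The transposition, followed by reversing the order of
$e_1,\dots,e_a$, fixes $N$ and so preserves $H$. It interchanges the cases
$i\le a<j$ and $j\le a<i$. It thus remains to prove that $I+cE_{ij}\in H$ for
$i\le b+1$ and $j>a$.
\medskip

{\bf Step 3}. Let $\mathcal X$ be the set of linear maps $\xi:W\to U$, extended
by zero on $U$, such that $I+\xi\in H$. It is an additive group. Conjugating by
block-diagonal elements of $N'$, we see that it is stable under the units of
$\FF[J_a]$ on the left and under $\GL(W)$ on the right. Every element of
$\FF[J_a]$ or of $\End W$ is a sum of units, so $\mathcal X$ is a bimodule over
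these algebras.

Let $f_1,\dots,f_b$ be the basis of $W$, and put $L=J_a\oplus J_b$ and
$\xi f_i=i\,e_{i+1}$. Then
$$(I+\xi)L(I+\xi)^{-1}=L+\Theta,\qquad\text{where }\ \Theta|_U=0,\quad
\Theta f_i=-e_i,$$
and $\Theta$ commutes with $L$. In the sequence of long matrices
$$N,\quad L,\quad L+\Theta,\quad(I+\xi)N(I+\xi)^{-1}$$
consecutive terms commute. Hence $\xi\in\mathcal X$. As
$\xi f_b=b\,e_{b+1}\ne0$, the bimodule $\mathcal X$ contains all maps from $W$ to
$\langle e_1,\dots,e_{b+1}\rangle$, as required.
\medskip

{\bf Step 4}. Let $b\ge2$, $A=A_\KK$, and $D\in\DD$. Then $a\ge5$, so $D$ is
admissible. We have $N^2D=DN^2=0$, $DN^iD=0$ for $i\ge0$, and
$NDN\in\FF N^{a-1}$. Therefore
$$(N+D)^3\in N^3+\FF N^{a-1},\qquad(N+D)^k=N^k\ \text{ for }k\ge4.$$
So the parameters $t=(A-\lambda I)E_\lambda(A)$ and
$s=(A+D-\lambda I)E_\lambda(A+D)$ satisfy (\ref{eq:almost}), and $A+D\in\KK$.
\end{proof}

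\section{\label{S4}Concluding remarks and examples}

We finish with the smallest instances of the non-standard maps, and with examples
which mark the limits of the theorems.
\medskip

{\em Non-standard behaviour is not confined to matrices with a single Jordan
block.}

\begin{example}
If $a=n$, then each family is a class of twins. The twists of these families give
the phenomenon observed in \cite{Semrl}. For $n\le4$ there are no other long
matrices.

Let $n=5$ and $\FF=\CC$, and let $\KK$ be the family with the base point
$N=J_4\oplus0$. For $D=cE_{13}$ we have $(N+D)^2=N^2+cN^3$ and $(N+D)^3=N^3$, so
$\KK^D=\KK$ by (\ref{eq:almost}). Twisting only this family we obtain a preserver
which fixes every matrix without a Jordan block of size four, and sends
$J_4\oplus\mu$ to $(J_4+cE_{13})\oplus\mu$ for all $\mu\in\CC$.
\end{example}

{\em Field exchanges occur already over the real numbers.}

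\begin{example}
Let $n=3$ and $\FF=\RR$. Fix a plane $U$ and a complementary line $W$. Every
subfield $K\cong\CC$ of $\End U$ which contains the scalars has $K^\circ=\RR I$.
So any permutation of these subfields is induced by a preserver.
\end{example}

{\em Theorems~\ref{thm:ordinary} and~\ref{thm:main} can fail over an imperfect
field.}

\begin{example}
Let $\FF=\FF_2(z)$ be the field of rational functions, and let $n=4$. For
$c\ne0$ put
$$\kappa=\begin{pmatrix}0&z\\1&0\end{pmatrix},\qquad
A_c=\begin{pmatrix}\kappa&cE_{11}\\0&\kappa\end{pmatrix},\qquad
\mathfrak m=\begin{pmatrix}0&\FF[\kappa]\\0&0\end{pmatrix}.$$
Then $A_c^2-zI$ is a nonzero element of $\mathfrak m$. So $A_c$ has the single
elementary divisor $(x^2-z)^2$. It is ordinary, and
$A_c'=\FF[A_c]=\FF I+\FF A_c+\mathfrak m$.

For $m\in\mathfrak m$ we have $(\mu I+\nu A_c+m)^2=\mu^2I+\nu^2A_c^2$. If
$\nu\ne0$, this shows that $\mu I+\nu A_c+m$ has a minimal polynomial of degree
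four, so it is a twin of $A_c$. Thus $A_c'$ consists of the twins of $A_c$ and of
the set $\FF I+\mathfrak m$, which does not depend on $c$.

The matrices $A_1$ and $A_z$ do not commute. Swapping their classes of twins and
fixing everything else gives a normalized preserver which moves an ordinary
class. We do not classify the preservers over imperfect fields.
\end{example}

{\em Neither the assumption $n\ge3$ nor the preservation in both directions can
be omitted.}

\begin{example}
Two nonscalar $2\times2$ matrices commute only if they are twins. So for $n=2$
every permutation of the nonscalar classes is induced by a preserver.

Now let $n\ge3$, let $\FF$ be infinite, and let $A$ be a diagonal matrix with
distinct eigenvalues. The classes of $A$ and of $E_{11}\in\FF[A]$ are infinite.
So there is a bijection of $\Mn$ which sends $A$ to $E_{11}$ and every other
matrix to one of its twins. It maps each matrix $B$ into $\FF[B]$, and therefore
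preserves commutativity in one direction. It is not of the form given in
Theorem~\ref{thm:main}, because it does not map $\Ro$ onto itself.
\end{example}

\begin{thebibliography}{99}

\bibitem{AGHM} S. Akbari, M. Ghandehari, M. Hadian, A. Mohammadian, On commuting
graphs of semisimple rings, {\em Linear Algebra Appl.} 390 (2004), 345--355.

\bibitem{Artin} E. Artin, {\em Geometric Algebra}, Interscience, New York, 1957.

\bibitem{Bresar} M. Bre\v{s}ar, Commuting traces of biadditive mappings,
commutativity-preserving mappings and Lie mappings, {\em Trans. Amer. Math. Soc.}
335 (1993), 525--546.

\bibitem{CJR} M. D. Choi, A. A. Jafarian, H. Radjavi, Linear maps preserving
commutativity, {\em Linear Algebra Appl.} 87 (1987), 227--241.

\bibitem{DGKO} G. Dolinar, A. Guterman, B. Kuzma, P. Oblak, Commutativity
preservers via maximal centralizers, {\em Publ. Math. Debrecen} 84 (2014),
439--450.

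\bibitem{DKO} G. Dolinar, B. Kuzma, P. Oblak, On maximal distances in a commuting
graph, {\em Electron. J. Linear Algebra} 23 (2012), 243--256.

\bibitem{Fosner} A. Fo\v{s}ner, Non-linear commutativity preserving maps on
$M_n(\RR)$, {\em Linear Multilinear Algebra} 53 (2005), 323--344.

\bibitem{Jacobson} N. Jacobson, {\em Lectures in Abstract Algebra II. Linear
Algebra}, Van Nostrand, New York, 1953.

\bibitem{MS} L. Moln\'ar, P. \v{S}emrl, Nonlinear commutativity preserving maps
on self-adjoint operators, {\em Q. J. Math.} 56 (2005), 589--595.

\bibitem{Oblak} P. Oblak, The upper bound for the index of nilpotency for a
matrix commuting with a given nilpotent matrix, {\em Linear Multilinear Algebra}
56 (2008), 701--711.

\bibitem{ORS} M. Omladi\v{c}, H. Radjavi, P. \v{S}emrl, Preserving commutativity,
{\em J. Pure Appl. Algebra} 156 (2001), 309--328.

\bibitem{Semrl} P. \v{S}emrl, Non-linear commutativity preserving maps,
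{\em Acta Sci. Math. (Szeged)} 71 (2005), 781--819.

\bibitem{Semrl2} P. \v{S}emrl, Commutativity preserving maps, {\em Linear Algebra
Appl.} 429 (2008), 1051--1070.

\bibitem{Watkins} W. Watkins, Linear maps that preserve commuting pairs of
matrices, {\em Linear Algebra Appl.} 14 (1976), 29--35.

\end{thebibliography}
\end{document}
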